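\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\z{\mathbb Z}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\Q{\mathbf Q}
\def\ee{\mathbf e}
\def\ind{\mathbf 1}
\def\ball{{\rm B}}
\def\arm{{\rm Arm}}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\tube{\mathbb T}
\def\Nf{N^{\rm free}}
\def\Nb{N^{\rm bulk}}
\def\lra{\leftrightarrow}

\title[Spanning clusters in high dimensions]{The upper tail of the number of spanning clusters in high-dimensional percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

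\begin{abstract}
Aizenman \cite{A97} showed that planar critical percolation has $k$ clusters spanning a square with probability $\exp(-\Theta(k^2))$, and proposed the exponent $d/(d-1)$ for other low dimensions. We solve the corresponding problem for high-dimensional percolation, where a cube of side $L$ typically has about $L^{d-6}$ spanning clusters. The probability of at least $\lambda L^{d-6}$ of them is $\exp(-\Theta(\lambda^{6/5}L^{d-6}))$, uniformly for $\lambda$ between a constant and $L^5$. Thus the exponent freezes at $6/5$. The same estimate holds for the maximal flow, and in long cylinders we find the order of the decay rate for every number of clusters. The proof of the lower bound builds the clusters out of geodesics, which are kept apart by the Harris inequality and the Lov\'asz local lemma.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $\varrho\ge1$, and join two points of $\z^d$ by an edge when their $\ell^1$-distance is between $1$ and $\varrho$. Let $\P_p$ be the law of Bernoulli bond percolation with parameter $p$ on this graph, let $p_c\in(0,1)$ be the critical parameter, and put $\P:=\P_{p_c}$. For $x\in\z^d$, we denote by $|x|$ its supremum norm and by $\tau(x):=\P(0\lra x)$ the critical two-point function. Our standing assumption is
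\begin{equation}\label{hyp}
d>6\quad\text{and}\quad c\,(1+|x|)^{2-d}\le\tau(x)\le C\,(1+|x|)^{2-d}\quad\text{for all } x\in\z^d,
\end{equation}
for some positive constants $c$ and $C$. It is known to hold for the nearest-neighbour model $\varrho=1$ when $d\ge11$ \cite{Hara08,FH17}, and for every $d>6$ when $\varrho$ is large enough \cite{HHS03}.

For integers $L\ge W\ge1$, consider the box
\[
\Lambda:=\{1,\dots,L\}\times\{1,\dots,W\}^{d-1}.
\]
Its left and right faces are $\Lambda\cap\{x_1\le\varrho\}$ and $\Lambda\cap\{x_1>L-\varrho\}$. A \emph{crossing} is an open path in $\Lambda$ from one face to the other. We shall study the following random variables:
\begin{itemize}
\item $N$, the number of clusters of $\z^d$ which contain a crossing;
\item $\Nf$, the number of such clusters for the configuration restricted to $\Lambda$;
\item $\Nb$, the number of clusters of $\z^d$ which meet both faces;
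\item $F$, the maximal number of edge-disjoint crossings, that is, the maximal flow.
\end{itemize}
They satisfy $N\le\Nf\le F$ and $N\le \Nb$. Our main result describes their upper tails.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}. There exist positive constants $c$, $C$ and $C_0$ such that, for all integers $L\ge W\ge1$ and $C_0W^{d-6}\le k\le W^{d-1}$,
\begin{equation}\label{eq:main}
\exp\Big(-C\,\frac{L\,k^{6/5}}{W^{(d-1)/5}}\Big)\le\P(N\ge k)\le\P(F\ge k)\le\exp\Big(-c\,\frac{L\,k^{6/5}}{W^{(d-1)/5}}\Big).
\end{equation}
If $L=W$, the same bounds hold for $\P(\Nb\ge k)$.
\end{theorem}

In particular, if $X$ is any of the four variables in a cube of side $L$, then $-\log\P(X\ge\lambda L^{d-6})$ is of order $\lambda^{6/5}L^{d-6}$, uniformly in $C_0\le\lambda\le L^5$. For the nearest-neighbour model, $\lambda=L^5$ is the largest possible value.

The number of spanning clusters was first studied rigorously by Aizenman \cite{A97}. In the plane he proved that $k$ of them occur with probability $\exp(-\Theta(k^2))$; see Cardy \cite{Cardy98} for the predicted constants. He also pointed out that the power $k^2$ stands for $k^{d/(d-1)}$, and suggested, with some reservations, that this form may hold in other low dimensions. The suggestion has become known as Aizenman's conjecture, and the exponent has been measured numerically in various dimensions \cite{Sen97,SR02}.

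Above six dimensions only the typical behaviour was understood. Under \eqref{hyp}, Aizenman \cite{A97} proved that $\Nb$ is typically at least of order $L^{d-6}$ in a cube. Chatterjee, Hanson and Sosoe \cite[Theorem~5]{CHS23} obtained the matching bound $\E[\Nb]\le CL^{d-6}$, and hence $\P(\Nb\ge\lambda L^{d-6})\le C/\lambda$. We refer to \cite{FACS04} for the physical picture, to Blanc-Renaudie and Hutchcroft \cite{BH26} for the scaling limit of a single cluster, and to Gu, Hutchcroft and Li \cite{GHL26} for clusters which join all the faces of a cube. We know of no earlier result identifying the order of the upper tail for $d>6$.

The value $6/5$ has a simple explanation. Divide $\Lambda$ into cubes of side $\xi$. Each of them carries about $\xi^{d-6}$ crossings at no cost, so there is room for $k$ parallel clusters when $(W/\xi)^{d-1}\xi^{d-6}\approx k$. This leads to the length
\begin{equation}\label{def:xi}
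\xi:=\big(W^{d-1}/k\big)^{1/5}.
\end{equation}
If each cluster pays a constant factor per cube that it traverses, the total cost is $kL/\xi$, which is the exponent in \eqref{eq:main}. With a bounded number of crossings per cube, the same computation gives Aizenman's $k^{d/(d-1)}$.

When the box is long, we can also treat the values of $k$ below $W^{d-6}$. The next result is the high-dimensional counterpart of Aizenman's estimate for planar strips. The cost is linear in $k$ up to $k\approx W^{d-6}$, and only then do the clusters compete for space.

\begin{theorem}\label{thm:long}
Assume \eqref{hyp}. There exist positive constants $c$, $C$ and $C_1$ such that, for all integers $W\ge1$, $L\ge C_1W\log(2W)$ and $1\le k\le W^{d-1}$,
\[
e^{-CLJ}\le\P(N\ge k)\le\P(F\ge k)\le e^{-cLJ}\quad\text{with}\quad J:=\frac kW+\frac{k^{6/5}}{W^{(d-1)/5}}.
\]
\end{theorem}

Both theorems rest on two estimates for factorial moments. We write $(x)_j:=x(x-1)\cdots(x-j+1)$. For a finite set $U\subset\z^d$ and an integer $r\ge1$, let $U^r$ be the set of points within distance $r$ of $U$. Let $D_r(U)$ be the maximal number of edge-disjoint open paths, each of which starts in $U$ and ends at distance at least $r$ from its starting point.

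\begin{proposition}\label{prop:paths}
Assume \eqref{hyp}. There exists a constant $C$ such that, for all finite $U\subset\z^d$ and all integers $r,j\ge1$,
\[
\E\big[(D_r(U))_j\big]\le\big(C\,\#U^r\,r^{-6}\big)^j.
\]
Consequently, for every $\theta\ge1$,
\begin{equation}\label{eq:laplace}
\E\big[\theta^{D_r(U)}\big]\le\exp\big(C(\theta-1)\,\#U^r\,r^{-6}\big).
\end{equation}
\end{proposition}

The case $j=1$ extends the first moment bound of \cite{CHS23} from clusters to disjoint paths. For the second estimate, given integers $\kappa,w,m\ge1$, we define the tube
\[
\tube:=\z^d\cap\big([-\kappa w,(3m+\kappa)w]\times[-\kappa w,\kappa w]^{d-1}\big).
\]
We say that a cluster of $\z^d$ \emph{traverses} $\tube$ if it is contained in $\tube$ and meets both $[0,2w]^d$ and $\{x_1\ge3mw\}$. Let $M=M(w,m)$ be the number of such clusters.

\begin{proposition}\label{prop:tube}
Assume \eqref{hyp}. There exist integers $\kappa,w_0\ge1$ and constants $\delta\in(0,1)$ and $C$ such that, for all integers $w\ge w_0$, $m\ge1$ and $1\le n\le\delta w^{d-6}$,
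\[
\E\big[(M)_n\big]\ge e^{-Cnm}\,w^{(d-6)n}.
\]
\end{proposition}

This is the main difficulty. The clusters have to share the same tube, which is arbitrarily long, and we cannot afford to lose any power of $w$ when we extend them or separate them.

\begin{remark}
The constants $c$ and $C$ in our theorems do not match, and we do not prove that a limiting rate function exists. Aizenman's conjecture in dimensions $3\le d\le6$ is not addressed here.
\end{remark}

In Section~\ref{sec:paths} we collect the known estimates that we need and prove Proposition~\ref{prop:paths}. Section~\ref{sec:tails} derives Theorems~\ref{thm:main} and~\ref{thm:long}, taking Proposition~\ref{prop:tube} for granted. The latter is proved in Section~\ref{sec:tube}.

\medskip

The letters $c$ and $C$ denote positive constants which depend only on $d$ and $\varrho$, and may change from line to line. We write $f\lesssim g$ for $f\le Cg$. We denote by $\Delta$ the degree of the graph, by $\ee$ the first unit vector, by $\cC(x)$ the cluster of $x$, and we put $\ball(x,r):=\{y\in\z^d:|y-x|\le r\}$. Paths are self-avoiding, and $|\gamma|$ is the number of edges of a path $\gamma$. A configuration is identified with its set of open edges.

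\section{Counting disjoint open paths}\label{sec:paths}

\subsection{Preliminaries}
We shall use the Harris and BK inequalities, see \cite[Chapter~2]{Grimmett}. Summation of \eqref{hyp} gives the standard bounds
\begin{equation}\label{eq:sum}
\sum_{y\in\ball(x,r)}\tau(y)\lesssim r^2\quad\text{for } x\in\z^d,\ r\ge1,
\end{equation}
and
\begin{equation}\label{eq:conv}
\tau*\tau(x)\lesssim(1+|x|)^{4-d},\qquad\tau*\tau*\tau(x)\lesssim(1+|x|)^{6-d}.
\end{equation}
The tree-graph inequality of Aizenman and Newman \cite{AN84} yields
\begin{equation}\label{eq:second}
\E\big[\#(\cC(0)\cap\ball(0,r))^2\big]\le\sum_{v}\tau(v)\Big(\sum_{y\in\ball(0,r)}\tau(y-v)\Big)^2\lesssim r^6.
\end{equation}
Here the inner sum is bounded by $Cr^2$ if $|v|\le2r$, and by $Cr^d|v|^{2-d}$ otherwise.

We also need two deeper consequences of \eqref{hyp}. Let $\arm(x,r)$ be the event that $x$ is connected to a point at distance at least $r$ from $x$. Then
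\begin{equation}\label{eq:arm}
\P_p(\arm(0,r))\lesssim r^{-2}\exp\big(-c\,r\sqrt{p_c-p}\,\big)\quad\text{for } r\ge1,\ p\in[p_c/2,p_c].
\end{equation}
This is due to Kozma and Nachmias \cite{KN11} for $p=p_c$. For $p<p_c$ it was proved by Hutchcroft, Michta and Slade \cite{HMS23}, and independently in \cite[Theorem~1]{CHS23}.

The second estimate is used only for Theorem~\ref{thm:long}. Let $x\in\z^d$, let $r\ge1$ be an integer and put $\mathbb H:=\{z:z_1\le x_1+r\}$. If $y\in\mathbb H$ satisfies $y_1>x_1+r-\varrho$ and $|y_i-x_i|\le r$ for $i\ge2$, then
\begin{equation}\label{eq:half}
\P(x\lra y\text{ in }\mathbb H)\lesssim r^{1-d}.
\end{equation}
For $y_1=x_1+r$ this is the half-space bound of Chatterjee and Hanson \cite[Theorem~1.1]{CH20}. The other cases follow from the Harris inequality, by opening a segment of fewer than $\varrho$ edges.

Finally, we recall how \eqref{eq:arm} controls short arms, compare with \cite[Theorem~2]{CHS23}.

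\begin{lemma}\label{lem:short}
For $r,\ell\ge1$, the $\P$-probability that an open path of length at most $\ell$ joins $0$ to a point at distance at least $r$ is at most $Cr^{-2}e^{-cr/\sqrt\ell}$.
\end{lemma}

\begin{proof}
Close each open edge independently with probability $1/(2\ell)$. The new configuration has law $\P_p$ with $p=p_c(1-1/(2\ell))$. A given path of length at most $\ell$ survives with probability at least $1/2$. The probability in question is thus at most $2\P_p(\arm(0,r))$, and we apply \eqref{eq:arm}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:paths}}
Write $D:=D_r(U)$. Since $D\le\Delta\,\#U$, we may assume that $r\ge12\varrho$. The idea is to spread a unit mass along the middle of each path, whose points all have two disjoint arms.

Let $\ell_*$ be the largest power of $2$ not exceeding $r^2$, and let $\mathcal L:=\{1,2,4,\dots,\ell_*\}$. For $x\in\z^d$, let $A_{\ell_*}(x)$ be the event that two edge-disjoint open paths join $x$ to points at distance at least $r/6$ from $x$. For $\ell\in\mathcal L$ with $\ell<\ell_*$, let $A_\ell(x)$ be the same event with the additional requirement that one of the two paths has length at most $2\ell$. By the BK inequality, \eqref{eq:arm} and Lemma~\ref{lem:short},
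\[
\P(A_\ell(x))\lesssim r^{-4}e^{-cr/\sqrt\ell}\quad\text{for all }\ell\in\mathcal L.
\]
Therefore
\begin{equation}\label{eq:mu}
\mu:=\sum_{x\in U^r}\sum_{\ell\in\mathcal L}\frac{\P(A_\ell(x))}{\ell}\lesssim\#U^r\,r^{-6}\sum_{\ell\in\mathcal L}\frac{r^2}{\ell}\,e^{-c\sqrt{r^2/\ell}}\lesssim\#U^r\,r^{-6}.
\end{equation}

Consider an open path $\pi=(\pi_0,\dots,\pi_q)$ with $\pi_0\in U$ and $|\pi_q-\pi_0|\ge r$. Let $t$ be the first index with $|\pi_t-\pi_0|\ge2r/3$, and let $s$ be the last index before $t$ with $|\pi_s-\pi_0|\le r/3$. Let $\ell(\pi)$ be the largest element of $\mathcal L$ not exceeding $t-s$.

Take $x=\pi_i$ with $s\le i\le t$. As $\varrho\le r/12$, we have $r/4\le|x-\pi_0|\le3r/4$. So $x$ lies in $U^r$ and is at distance at least $r/4$ from both ends of $\pi$. Moreover $|\pi_t-\pi_s|\ge r/3$, so $x$ is at distance at least $r/6$ from one of $\pi_s$ and $\pi_t$. Follow $\pi$ from $x$ to that point, and in the opposite direction from $x$ to the end of $\pi$. These two subpaths show that $A_{\ell(\pi)}(x)$ occurs.

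Let $\chi_\pi(x,\ell)$ be the indicator that $x\in\pi$ and that the edges of $\pi$ alone ensure $A_\ell(x)$. We have just proved that
\begin{equation}\label{eq:unit}
\sum_{x\in U^r}\sum_{\ell\in\mathcal L}\frac{\chi_\pi(x,\ell)}{\ell}\ge1.
\end{equation}
Now fix a family of $D$ edge-disjoint paths as in the definition of $D$. For each ordered $j$-tuple of distinct paths in the family, multiply the $j$ inequalities \eqref{eq:unit}, and then sum over the tuples. At most $\Delta$ of the paths pass through a given vertex, so
\[
(D)_j\le\Delta^j\sum_{x_1,\dots,x_j\in U^r}\ \sum_{\ell_1,\dots,\ell_j\in\mathcal L}\frac{\ind\{A_{\ell_1}(x_1)\circ\cdots\circ A_{\ell_j}(x_j)\}}{\ell_1\cdots\ell_j},
\]
where $\circ$ denotes disjoint occurrence. The BK inequality gives $\E[(D)_j]\le(\Delta\mu)^j$, and the first claim follows from \eqref{eq:mu}. For the second, expand $\theta^D=\sum_{j\ge0}(\theta-1)^j(D)_j/j!$. \hfill$\Box$

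\section{The number of spanning clusters: Proof of Theorems \ref{thm:main} and \ref{thm:long}}\label{sec:tails}

In this section we admit Proposition~\ref{prop:tube} and fix its constants $\kappa$, $w_0$ and $\delta$. Increasing $w_0$ if necessary, we assume that $w_0>\varrho$ and $\delta w_0^{d-6}\ge1$. With $\xi$ as in \eqref{def:xi}, the exponent in \eqref{eq:main} is
\[
\frac{L\,k^{6/5}}{W^{(d-1)/5}}=\frac{kL}{\xi}=\frac{LW^{d-1}}{\xi^6}.
\]

\subsection{The upper bound in Theorem~\ref{thm:main}}
As in Aizenman's planar argument \cite{A97}, we cut the crossings into shorter ones, at a scale where there are too many of these.

Let $r$ be an integer with $1\le r\le W/(8\varrho)$. Consider a path whose ends are at distance at least $L/2$. Cut it each time it first reaches distance at least $r$ from the previous cut. If this produces $q$ complete subpaths, then $(q+1)(r+\varrho)\ge L/2$. Hence $q+1\ge L/(4\varrho r)\ge2$, and $q\ge L/(8\varrho r)$.

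This applies to every crossing, since $L\ge8\varrho$. On $\{F\ge k\}$ we thus have $D_r(\Lambda)\ge kL/(8\varrho r)$. As $\#\Lambda^r\le3^dLW^{d-1}$, Markov's inequality and \eqref{eq:laplace} with $\theta=e$ give
\[
\P(F\ge k)\le\exp\Big(-\frac{kL}{8\varrho r}+C\,\frac{LW^{d-1}}{r^6}\Big)=\exp\Big(-\frac{kL}{r}\Big(\frac1{8\varrho}-C\,\frac{\xi^5}{r^5}\Big)\Big).
\]
Choose a constant $A\ge1$ with $CA^{-5}\le1/(16\varrho)$, and take $r:=\lceil A\xi\rceil$. Our assumption on $k$ means that $1\le\xi\le C_0^{-1/5}W$. So $r\le2A\xi\le W/(8\varrho)$ as soon as $C_0\ge(16\varrho A)^5$. We obtain $\P(F\ge k)\le\exp(-kL/(32\varrho A\xi))$, as required.

Suppose now that $L=W$. A cluster meeting both faces contains an open path from one face to the other. Stopped when it first reaches distance at least $L/2$ from its starting point, this path stays in $U:=\Lambda^L$. On $\{\Nb\ge k\}$ we therefore have $D_r(U)\ge kL/(8\varrho r)$. Since $\#U^r\le(5L)^d$, the same computation applies, with larger $A$ and $C_0$. \hfill$\Box$

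\subsection{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}
We prove the lower bound on $\P(N\ge k)$ in the wider range $W^{d-6}\le k\le W^{d-1}$, that is, for $1\le\xi\le W$. We first turn Proposition~\ref{prop:tube} into a bound on a probability.

\begin{lemma}\label{lem:onetube}
For all integers $w\ge w_0$ and $m\ge1$, we have
\[
\P\big(M\ge\lfloor\delta w^{d-6}\rfloor\big)\ge\exp(-Cmw^{d-6}).
\]
\end{lemma}

\begin{proof}
Let $n:=\lfloor\delta w^{d-6}\rfloor$. Since $n!\le w^{(d-6)n}$, Proposition~\ref{prop:tube} gives $\E\binom Mn\ge e^{-Cnm}$. On the other hand $M\le D_w([0,2w]^d\cap\z^d)$, so $\E[4^M]\le\exp(Cw^{d-6})$ by \eqref{eq:laplace}. As $\binom Mn\le2^M\ind\{M\ge n\}$, the Cauchy--Schwarz inequality yields
\[
e^{-2Cnm}\le\P(M\ge n)\,\E[4^M],
\]
and the lemma follows.
\end{proof}

Let $w\ge w_0$ be an integer with $3\kappa w\le W$, and put $m:=\lceil L/w\rceil+1\le3L/w$. Translate $\tube$ by $-2w\ee$, and then in the other $d-1$ directions. In this way we can place $t:=\lfloor W/(3\kappa w)\rfloor^{d-1}$ copies of $\tube$ inside $\z\times\{1,\dots,W\}^{d-1}$, at mutual distance at least $\kappa w>\varrho$.

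A cluster traversing one of these copies joins $\{x_1\le0\}$ to $\{x_1>L\}$ within the copy, so it contains a crossing of $\Lambda$. The number of clusters traversing a copy depends only on the edges with an endpoint in that copy. These numbers are therefore independent, and Lemma~\ref{lem:onetube} gives
\begin{equation}\label{eq:manytubes}
\P\big(N\ge t\lfloor\delta w^{d-6}\rfloor\big)\ge\exp(-Ctmw^{d-6})\ge\exp\big(-C'LW^{d-1}w^{-6}\big).
\end{equation}
Moreover
\[
t\lfloor\delta w^{d-6}\rfloor\ge c_2W^{d-1}w^{-5}=c_2k(\xi/w)^5\quad\text{with}\quad c_2:=\frac{\delta}{2(6\kappa)^{d-1}}.
\]

Put $\varepsilon:=\min(c_2^{1/5},1/(3\kappa))$. If $\varepsilon\xi\ge w_0$, we take $w:=\lfloor\varepsilon\xi\rfloor$. Then $w\ge w_0$, $3\kappa w\le W$, $t\lfloor\delta w^{d-6}\rfloor\ge k$ and $w\ge\varepsilon\xi/2$. So \eqref{eq:manytubes} is the desired bound.

If $\varepsilon\xi<w_0$, we open all the edges $\{x,x+\ee\}$ of $\Lambda$ and close all other edges with an endpoint in $\Lambda$. This shows that
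\begin{equation}\label{eq:lines}
\P(N\ge W^{d-1})\ge\exp(-CLW^{d-1}),
\end{equation}
which suffices because $\xi$ is now bounded. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:long}}
Notice that $J=k/W+k/\xi$.

\medskip

{\bf Upper bound.} If $k\ge C_0W^{d-6}$, then $J\lesssim k/\xi$ and Theorem~\ref{thm:main} applies. Otherwise $J\lesssim k/W$. By the BK inequality $\P(F\ge k)\le\P(F\ge1)^k$, so it is enough to prove that $\P(F\ge1)\le e^{-cL/W}$.

We use the classical Hammersley--Simon iteration. Let $Z:=\z\times\{1,\dots,W\}^{d-1}$, and let $\phi(s)$ be the maximum over $x\in Z$ of the probability that $x$ is connected within $Z$ to $\{z:z_1\ge x_1+s\}$. Let $r:=AW$ for an integer constant $A\ge 1$, and let $s\ge r+\varrho$. Split a connecting path at the first edge by which it leaves $\{z:z_1\le x_1+r\}$. There are at most $\Delta\varrho W^{d-1}$ possibilities for this edge. By the BK inequality and \eqref{eq:half},
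\[
\phi(s)\le C\,W^{d-1}r^{1-d}\,\phi(s-r-\varrho)\le\tfrac12\,\phi(s-r-\varrho),
\]
provided $A$ is large enough. Hence
\[
\P(F\ge1)\le\varrho W^{d-1}\phi(L-2\varrho)\lesssim W^{d-1}e^{-cL/W}.
\]
The prefactor is absorbed in the exponential when $L\ge C_1W\log(2W)$ and $C_1$ is large.

\medskip

{\bf Lower bound.} The case $k\ge W^{d-6}$ was treated in Section~\ref{sec:lower}, and the case $W<3\kappa w_0$ follows from \eqref{eq:lines}. Assume that $k<W^{d-6}$ and $W\ge3\kappa w_0$, and put $w:=\lfloor W/(3\kappa)\rfloor$.

If $k>\delta w^{d-6}$, then $k$ is comparable to $W^{d-6}$, and we use $\P(N\ge k)\ge\P(N\ge W^{d-6})$. If $k\le\delta w^{d-6}$, we use a single copy of $\tube$, placed as in Section~\ref{sec:lower}. Since $M\le(2w+1)^d$, Proposition~\ref{prop:tube} with $n=k$ gives
\[
\P(N\ge k)\ge\P(M\ge k)\ge\frac{\E[(M)_k]}{(2w+1)^{dk}}\ge\exp\big(-Ck(m+\log(2W))\big).
\]
Both $m$ and $\log(2W)$ are at most $CL/W$. This completes the proof. \hfill$\Box$

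\section{Distinct clusters in a tube: Proof of Proposition \ref{prop:tube}}\label{sec:tube}

We shall build each of the $n$ clusters around a chain of $m$ geodesics of diameter about $w$. An open path is the geodesic between its ends when no competing path is open, which is a decreasing condition on the other edges. The absence of unwanted connections is also a decreasing condition. The Harris inequality therefore bounds the probability of a prescribed system of chains from below, in terms of a pair interaction between the geodesics. We control this interaction with the local lemma, and finally divide by the number of systems of chains that one configuration can contain.

\subsection{Skeletons}
Let $K\ge4$ and $R\ge1$ be integers, to be fixed in Lemma~\ref{lem:LLL}. We always assume that $w\ge2R+1$.

For $x\ne y$, order the paths from $x$ to $y$ by their length, breaking ties by a fixed rule. The \emph{geodesic} from $x$ to $y$ in a configuration is the first open path in this order. The formula
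\[
\nu_{x,y}(\gamma):=\frac{\P(\gamma\text{ is the geodesic from $x$ to $y$})}{\tau(y-x)}
\]
defines a probability measure on the paths from $x$ to $y$. The event that $\gamma$ is the geodesic in $\omega\cup\gamma$ is decreasing in $\omega$, and does not depend on the edges of $\gamma$. We have
\begin{equation}\label{eq:nu}
\tau(y-x)\,\nu_{x,y}(\gamma)=p_c^{|\gamma|}\,\P(\gamma\text{ is the geodesic in }\omega\cup\gamma).
\end{equation}

For $0\le j\le m$, let $Q_j:=3jw\ee+\{1,\dots,w\}^d$. To a point $z$ we attach two straight paths of $R$ edges, called \emph{tails},
\[
T^-(z):=(z-R\ee,\dots,z),\qquad T^+(z):=(z+\ee,\dots,z+(R+1)\ee).
\]
A \emph{skeleton} $\Gamma$ consists of points $z_{i,j}\in Q_j$ for $1\le i\le n$ and $0\le j\le m$, together with a path $\gamma_a$ for each index $a=(i,j)$ with $1\le i\le n$ and $1\le j\le m$. The path $\gamma_a$ goes from $x_a$ to $y_a$, where
\[
x_a:=z_{i,j-1}+(R+1)\ee,\qquad y_a:=z_{i,j}-R\ee.
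\]
Notice that $w\le|y_a-x_a|\le4w$. The \emph{piece} of index $a$ is the connected graph
\[
S_a:=T^+(z_{i,j-1})\cup\gamma_a\cup T^-(z_{i,j}).
\]
For $1\le j<m$, we call the indices $(i,j)$ and $(i,j+1)$ \emph{consecutive}. The corresponding pieces are linked by the edge $\{z_{i,j},z_{i,j}+\ee\}$, which we call a \emph{joint}. The role of the tails is to move the ends of consecutive geodesics apart, so that their interaction is bounded by an open triangle diagram. This device goes back to \cite{AN84,BA91}.

We say that $a$ is \emph{regular} if $|\gamma_a|\le Kw^2$ and $\gamma_a\subset\ball(x_a,Kw)$. In this case
\begin{equation}\label{eq:regular}
S_a\subset\ball(z_{i,j-1},(K+1)w),\quad\text{and $S_a$ has at most $(K+1)w^2$ vertices.}
\end{equation}
A skeleton is \emph{admissible} if all indices are regular and the pieces are pairwise vertex-disjoint.

To define the interaction, put
\[
\langle f,g\rangle:=\sum_{u,v:\,|u-v|\le w}f(u)\,\tau(u-v)\,g(v),\qquad f_a:=\ind_{T^+(z_{i,j-1})}+\ind_{\gamma_a}+\ind_{T^-(z_{i,j})},
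\]
where the indicators refer to sets of vertices. For distinct indices $a$ and $b$, let
\[
H_{ab}:=\begin{cases}\langle f_a,f_b\rangle-\langle\ind_{T^-(z_{i,j})},\ind_{T^+(z_{i,j})}\rangle&\text{if }\{a,b\}=\{(i,j),(i,j+1)\},\\
\langle f_a,f_b\rangle&\text{if $a$ and $b$ are not consecutive.}\end{cases}
\]
Let $H(\Gamma)$ be the sum of $H_{ab}$ over all unordered pairs. We record three properties.
\begin{enumerate}[(H1)]
\item We have $H_{ab}\ge0$, and $H_{ab}\ge1$ if $S_a$ and $S_b$ share a vertex. Indeed, $\tau(0)=1$, and the two tails of a point are disjoint.
\item The sum of $\langle\ind_{S_a},\ind_{S_b}\rangle$ over all unordered pairs of distinct indices is at most $H(\Gamma)+(R+1)^2nm$.
\item If $a=(i,j)$ and $b=(i',j')$ are regular and $|j-j'|>K$, then $H_{ab}=0$. This follows from \eqref{eq:regular}.
\end{enumerate}

Finally, put $C_*:=(1-p_c)^{-\Delta}\ge1$. The origin is isolated with probability $1/C_*$, so $\tau(x)\le1-1/C_*$ for $x\ne0$. It follows that
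\begin{equation}\label{eq:Cstar}
1-\tau(x)\ge e^{-C_*\tau(x)}\quad\text{for } x\ne0.
\end{equation}

\subsection{A random skeleton}
Let $\Q$ be the law of the following random skeleton. The points $z_{i,j}$ are independent and uniform in $Q_j$. Given these points, the paths $\gamma_a$ are independent, with laws $\nu_{x_a,y_a}$. Thus
\begin{equation}\label{eq:Q}
\Q(\Gamma)=w^{-dn(m+1)}\prod_a\nu_{x_a,y_a}(\gamma_a).
\end{equation}
We also write $\Q[\,\cdot\,]$ for the expectation.

\begin{lemma}\label{lem:moments}
Uniformly in $K$, $R$, $w\ge2R+1$, $n$ and $m$, we have for distinct indices $a$ and $b$
\begin{align}
\Q(a\text{ is not regular})&\lesssim K^{-1},\label{eq:irregular}\\
\Q[H_{ab}]&\lesssim w^{6-d}\quad\text{if $a$ and $b$ are not consecutive},\label{eq:far}\\
\Q[H_{ab}]&\lesssim R^{6-d}\quad\text{if $a$ and $b$ are consecutive}.\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
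Let $w\le|y-x|\le4w$. By the BK inequality,
\[
\nu_{x,y}(u\in\gamma)\le\frac{\tau(u-x)\,\tau(y-u)}{\tau(y-x)}.
\]
One of $|u-x|$ and $|y-u|$ is at least $w/2$. So \eqref{hyp} and \eqref{eq:conv} give
\begin{equation}\label{eq:density}
\nu_{x,y}(u\in\gamma)\lesssim\tau(u-x)+\tau(u-y)\quad\text{and}\quad\sum_u\nu_{x,y}(u\in\gamma)\lesssim w^2.
\end{equation}

\medskip

{\bf Proof of \eqref{eq:irregular}.} By \eqref{eq:density} and Markov's inequality, $\Q(|\gamma_a|>Kw^2)\lesssim1/K$. Given $x_a=x$, the point $y_a$ is uniform on a subset of $\ball(x,4w)$ with $w^d$ elements, and $\tau(y_a-x)\ge cw^{2-d}$. Hence
\begin{align*}
\Q\big(\gamma_a\not\subset\ball(x,Kw)\,\big|\,x_a=x\big)&\lesssim w^{-2}\sum_{y\in\ball(x,4w)}\P\big(x\lra y,\ \arm(x,Kw)\big)\\
&\le w^{-2}\,\E\big[\#(\cC(x)\cap\ball(x,4w))^2\big]^{1/2}\,\P(\arm(x,Kw))^{1/2}.
\end{align*}
This is at most $C/K$ by \eqref{eq:second} and \eqref{eq:arm}.

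\medskip

{\bf Proof of \eqref{eq:far}.} Average the first bound of \eqref{eq:density} over $x_a$ and $y_a$, using \eqref{eq:sum}. A given vertex belongs to a given tail with probability at most $(R+1)w^{-d}\le w^{1-d}$. We obtain
\[
\sup_u\Q[f_a(u)]\lesssim w^{2-d}\quad\text{and}\quad\sum_v\Q[f_b(v)]\lesssim w^2.
\]
If $a$ and $b$ are not consecutive, then $f_a$ and $f_b$ are independent. By \eqref{eq:sum} again, $\Q[H_{ab}]\lesssim w^{2-d}\cdot w^2\cdot w^2$.

\medskip

{\bf Proof of \eqref{eq:near}.} Let $a=(i,j)$ and $b=(i,j+1)$, and condition on $z:=z_{i,j}$. Then $f_a$ and $f_b$ are independent, and $y_a$ and $x_b$ are fixed. We average \eqref{eq:density} over the two other endpoints. This allows us to write
\[
\Q[f_a\,|\,z]=\ind_{T^-(z)}+g_a+h_a,\qquad\Q[f_b\,|\,z]=\ind_{T^+(z)}+g_b+h_b,
\]
with nonnegative functions satisfying
\[
g_a\lesssim\tau(\cdot-y_a),\qquad g_b\lesssim\tau(\cdot-x_b),\qquad h_a+h_b\lesssim w^{2-d}.
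\]
Each of the two conditional expectations has total mass at most $Cw^2$.

Expand $\Q[H_{ab}\,|\,z]$ by bilinearity. The term with the two tails cancels. The terms containing $h_a$ or $h_b$ contribute at most $Cw^{6-d}\le CR^{6-d}$, as above. The three remaining terms are bounded by a constant times
\[
\tau*\tau*\tau(x_b-y_a)+\sum_{v\in T^+(z)}\tau*\tau(v-y_a)+\sum_{u\in T^-(z)}\tau*\tau(x_b-u).
\]
All the arguments have norm larger than $R$. By \eqref{eq:conv}, this sum is at most $C(R^{6-d}+R^{5-d})$.
\end{proof}

For large $m$, a skeleton of law $\Q$ is unlikely to be admissible. We use the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS16} to bound the cost of admissibility; see \cite{SS05} for its general relation to repulsive lattice gases. We need the following standard form. Suppose that finitely many events $\cB$ are each determined by a subfamily of a family of independent variables. Suppose also that, for each of them, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then
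\begin{equation}\label{eq:LLL}
\Pr(\text{no event $\cB$ occurs})\ge\prod_\cB(1-2\Pr(\cB))\ge\exp\Big(-4\sum_\cB\Pr(\cB)\Big).
\end{equation}

\begin{lemma}\label{lem:LLL}
There exist $K$, $R$ and $\delta\in(0,1)$, depending only on $d$ and $\varrho$, such that for all $w\ge2R+1$, $m\ge1$ and $1\le n\le\delta w^{d-6}$,
\[
\Q\big[\ind\{\Gamma\text{ is admissible}\}\,e^{-C_*H(\Gamma)}\big]\ge e^{-nm}.
\]
\end{lemma}

\begin{proof}
We realize $\gamma_a$ as a function of $x_a$, $y_a$ and a uniform variable $V_a$. For each unordered pair of distinct indices, we add a variable $\eta_{ab}$, uniform on $(0,1)$. All the variables $z_{i,j}$, $V_a$ and $\eta_{ab}$ are independent. Define
\[
\cB_a:=\{a\text{ is not regular}\},\qquad\cB_{ab}:=\{a\text{ and }b\text{ are regular, and }\eta_{ab}\le C_*H_{ab}\}.
\]
By (H3), for a given $a$ there are at most $(2K+1)n$ indices $b$ with $\Q(\cB_{ab})>0$. At most two indices are consecutive to $a$. Since $\Q(\cB_{ab})\le C_*\Q[H_{ab}]$, Lemma~\ref{lem:moments} gives
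\[
\sigma:=\max_a\Big(\Q(\cB_a)+\sum_{b\ne a}\Q(\cB_{ab})\Big)\lesssim K^{-1}+R^{6-d}+K\delta.
\]
We choose $K$ and $R$ large, and then $\delta$ small, so that $\sigma\le1/24$.

Each of our events involves one or two indices. Two events share a variable only if an index of the first is equal or consecutive to an index of the second. So the events sharing a variable with a given one have total probability at most $6\sigma\le1/4$. By \eqref{eq:LLL}, with probability at least $e^{-4\sigma nm}\ge e^{-nm}$ none of them occurs.

Conditionally on $\Gamma$, the probability that none of them occurs is
\[
\ind\{\text{all indices are regular}\}\prod_{\{a,b\}}(1-C_*H_{ab})_+.
\]
By (H1), this vanishes unless $\Gamma$ is admissible. It is also at most $e^{-C_*H(\Gamma)}$. The lemma follows.
\end{proof}

From now on $K$, $R$ and $\delta$ are fixed, so constants may depend on them. We put $\kappa:=K+3$.

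\subsection{The probability of realizing a skeleton}
Let $\Gamma$ be an admissible skeleton, and let $K'$ be a constant to be chosen shortly. We denote by $\cD_\Gamma$ the set of configurations $\omega$ with the following properties.
\begin{enumerate}[(D1)]
\item For each $a$, the path $\gamma_a$ is the geodesic from $x_a$ to $y_a$ in $\omega\cup\gamma_a$.
\item If $a\ne b$, $u\in S_a$, $v\in S_b$ and $|u-v|\le w$, then $u$ and $v$ are not connected.
\item For each $a$ and $u\in S_a$, the event $\arm(u,w)$ does not occur.
\item For each $a$, we have $Y_a:=\sum_{u\in S_a}\#(\cC(u)\cap\ball(u,w))\le K'w^4$.
\end{enumerate}
Here $u$ and $v$ range over vertices. By \eqref{eq:sum} and \eqref{eq:regular} we have $\E[Y_a]\lesssim w^4$. We fix $K'$ so that $\P(Y_a\le K'w^4)\ge1/2$.

Let $E(\Gamma)$ be the set of all edges of the pieces and all joints. We say that $\omega$ \emph{realizes} $\Gamma$, and write $\omega\in\cE_\Gamma$, if
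\[
E(\Gamma)\subset\omega\quad\text{and}\quad\omega^\Gamma:=\omega\setminus E(\Gamma)\in\cD_\Gamma.
\]

\begin{lemma}\label{lem:realize}
There exists $w_0\ge2R+1$ such that, for all $w\ge w_0$, $m\ge1$ and $1\le n\le\delta w^{d-6}$,
\[
\sum_{\Gamma\text{ admissible}}\P(\cE_\Gamma)\ge e^{-Cnm}\,w^{(2m+d)n}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be admissible. The configuration $\omega^\Gamma$ is independent of the edges in $E(\Gamma)$, and it is contained in $\omega$. Since $\cD_\Gamma$ is decreasing, we get
\[
\P(\cE_\Gamma)\ge p_c^{\#E(\Gamma)}\,\P(\cD_\Gamma)\ge p_c^{(2R+1)nm}\prod_ap_c^{|\gamma_a|}\cdot\P(\cD_\Gamma).
\]
Each individual condition in (D1)--(D4) is decreasing. By the Harris inequality, $\P(\cD_\Gamma)$ is at least the product of their probabilities. We bound the four groups of factors in turn.

By \eqref{eq:nu} and \eqref{hyp}, the factors from (D1), multiplied by $\prod_ap_c^{|\gamma_a|}$, give at least
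\[
(cw^{2-d})^{nm}\prod_a\nu_{x_a,y_a}(\gamma_a).
\]
In (D2) we always have $u\ne v$, because the pieces are disjoint. By \eqref{eq:Cstar} and (H2), these factors give at least
\[
\exp\big(-C_*H(\Gamma)-C_*(R+1)^2nm\big).
\]
By \eqref{eq:regular}, there are at most $(K+1)w^2nm$ conditions in (D3). By \eqref{eq:arm}, each has probability at least $1-Cw^{-2}$. So they give at least $e^{-Cnm}$ when $w_0$ is large enough. Finally, (D4) gives at least $2^{-nm}$.

Collecting these bounds and using \eqref{eq:Q}, we find
\[
\P(\cE_\Gamma)\ge e^{-Cnm}\,w^{(2-d)nm+dn(m+1)}\,\Q(\Gamma)\,e^{-C_*H(\Gamma)}.
\]
The exponent of $w$ equals $(2m+d)n$. We sum over $\Gamma$ and apply Lemma~\ref{lem:LLL}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tube}}
It remains to bound the number of skeletons that one configuration can realize.

\begin{lemma}\label{lem:count}
For every configuration $\omega$, the number of admissible skeletons realized by $\omega$ is at most
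\[
e^{Cnm}\,w^{(2m+6)n}\,(M(\omega))_n.
\]
\end{lemma}

\begin{proof}
Suppose that $\omega$ realizes the admissible skeleton $\Gamma$. We first describe the clusters of $\omega$ that contain $\Gamma$.

Let $\cC_a$ be the set of vertices connected to $S_a$ in $\omega^\Gamma$. By (D2) and (D3), the sets $\cC_a$ are pairwise disjoint. By (D3), (D4) and \eqref{eq:regular}, for $a=(i,j)$,
\[
\cC_a\subset\ball(z_{i,j-1},(K+2)w)\subset\tube\quad\text{and}\quad\#\cC_a\le K'w^4.
\]
A joint has its endpoints in two different pieces, so it is not an edge of any piece. If we remove the joints from $\omega$, we are left with $\omega^\Gamma$ and the edges of the pieces. In that configuration each $\cC_a$ is a cluster. Putting the joints back, we see that the sets
\[
\cC^i:=\cC_{(i,1)}\cup\dots\cup\cC_{(i,m)},\qquad1\le i\le n,
\]
are distinct clusters of $\omega$, each with at most $K'mw^4$ vertices. The cluster $\cC^i$ contains $z_{i,0}+\ee$ and $z_{i,m}$, so it traverses $\tube$.

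Moreover, every open path from $z_{i,0}+\ee$ to $z_{i,m}$ uses all the $m-1$ joints of the $i$-th chain. By following the pieces, we find such a path of length at most $m(Kw^2+2R+1)\le(K+1)mw^2$.

We now recover $\Gamma$ from $\omega$ in four steps.
\begin{enumerate}[(i)]
\item Choose the clusters $\cC^1,\dots,\cC^n$. There are at most $(M(\omega))_n$ possibilities.

\item For each $i$, choose $z_{i,0}+\ee$ and $z_{i,m}$ in $\cC^i$. There are at most $(K'mw^4)^2$ possibilities for each $i$.

\item For each $i$, choose the joints among the edges of the geodesic of $\omega$ between these two points. The number of possibilities is at most
\[
\binom{(K+1)mw^2}{m-1}\le e^m\big((K+1)w^2\big)^{m-1}.
\]
As the boxes $Q_j$ are disjoint, this determines all the points $z_{i,j}$, and hence all the tails.

\item Choose which edges of the tails belong to $\bigcup_a\gamma_a$. There are at most $2^{2Rnm}$ possibilities.
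\end{enumerate}

These data determine the configuration $\omega':=\omega^\Gamma\cup\bigcup_a\gamma_a$. Indeed, $\omega'$ is obtained from $\omega$ by closing the joints and those edges of the tails that were not chosen in step (iv). An $\omega'$-open path starting at $x_a$ stays in $\cC_a$, so it is open in $\omega^\Gamma\cup\gamma_a$. By (D1), the path $\gamma_a$ is therefore the geodesic from $x_a$ to $y_a$ in $\omega'$. Thus $\Gamma$ is determined.

Each chain contributes the power $w^8\cdot w^{2(m-1)}=w^{2m+6}$. Apart from $(M(\omega))_n$, the product of the remaining factors is at most $e^{Cnm}$. This proves the lemma.
\end{proof}

Taking expectations in Lemma~\ref{lem:count} and comparing with Lemma~\ref{lem:realize}, we obtain
\[
e^{-Cnm}\,w^{(2m+d)n}\le\sum_{\Gamma\text{ admissible}}\P(\cE_\Gamma)\le e^{Cnm}\,w^{(2m+6)n}\,\E[(M)_n].
\]
Hence $\E[(M)_n]\ge e^{-2Cnm}w^{(d-6)n}$. This proves Proposition~\ref{prop:tube}, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:long}. \hfill$\Box$

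\end{document}
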